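\documentclass[12pt]{article}

\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\s}{\sigma}
\newcommand{\G}{\Gamma}
\newcommand{\Gv}{\Gamma_{\mathrm v}}
\newcommand{\Gf}{\Gamma_{\mathrm f}}
\newcommand{\Xv}{X_{\mathrm v}}
\newcommand{\Yf}{Y_{\mathrm f}}
\newcommand{\calB}{\mathcal B}
\newcommand{\calK}{\mathcal K}
\newcommand{\calL}{\mathcal L}
\newcommand{\calP}{\mathcal P}
\newcommand{\calQ}{\mathcal Q}
\newcommand{\calR}{\mathcal R}

\begin{document}

\title{Chiral polytopes with solvable automorphism groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Finite chiral polytopes with solvable automorphism groups have been known only in small ranks. We construct them in every rank. For $n \geq 4$, there is a chiral polytope of type $\{p_1, \ldots, p_{n-1}\}$ whose group is a finite $2$-group if and only if every $p_i$ is a power of $2$ greater than $2$. For $n \geq 10$, there is one with a finite solvable group if and only if every $p_i$ is at least $3$, no two adjacent odd entries are coprime, and no three consecutive entries are odd. In both settings, the smallest group in rank $n$ has order $2^{\Theta(n^2)}$.
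\end{abstract}

\section{Introduction}

An abstract polytope is a partially ordered set modelled on the faces of a convex polytope. Its symmetry is measured by the action of its automorphism group on the maximal chains, or \emph{flags}. The polytope is \emph{regular} if there is one orbit, and \emph{chiral} if there are two orbits and adjacent flags never share an orbit. Thus a chiral polytope has all possible rotations but no reflections.

Chiral polytopes of high rank are hard to find. One reason is that their faces of codimension $2$ are regular, so that they cannot be built by repeatedly extending a small example. Finite examples of rank $5$ were first given by Conder, Hubard and Pisanski \cite{chp}, and examples of every rank by Pellicer \cite{pellicer}. Later Conder, Hubard and O'Reilly-Regueiro \cite{cho} obtained alternating and symmetric automorphism groups in arbitrarily large rank.

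Much less is known at the other extreme, where the group is solvable. Schulte and Weiss \cite[Problem 30]{problems} asked which groups of order $2^m$ or $2^m p$, with $p$ an odd prime, are automorphism groups of regular or chiral polytopes. For regular polytopes, $2$-groups occur in every rank, and Conder \cite{smallest} showed that in large rank they give the smallest non-degenerate examples. These examples are \emph{tight}, which means that they have type $\{p_1, \ldots, p_{n-1}\}$ and only $2p_1 \cdots p_{n-1}$ flags. Conder and Cunningham \cite{tight} then determined the types of all tight orientably-regular polytopes.

There are no tight chiral polytopes of rank $6$ or more \cite{nonflat}, and progress on the chiral side has been confined to small ranks. For rank $3$, see \cite{hzg, kong}. Conder, Feng and Hou \cite{cfh} found chiral polytopes of type $\{4,4,4\}$ with $2^m$ automorphisms for every $m \geq 10$, and Zhang \cite{zhang} constructed examples of type $\{4, \ldots, 4\}$ in ranks $4$, $5$ and $6$, as covers of tight polytopes. Polytopes with finite or infinite $2$-groups are studied further in \cite{cfhs}. To our knowledge, it has remained open whether a finite chiral polytope of rank greater than $6$ can have a solvable group. We show that every rank occurs, and we determine the possible types.

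\begin{theorem}
\label{thm:two}
Let $n \geq 4$. There is a chiral polytope of type $\{p_1, \ldots, p_{n-1}\}$ whose automorphism group is a finite $2$-group if and only if every $p_i$ is a power of $2$ greater than $2$. Moreover, for every $m \geq n^2-n-1$ there is a chiral $n$-polytope of type $\{4, \ldots, 4\}$ with exactly $2^m$ automorphisms.
\end{theorem}

\begin{theorem}
\label{thm:solvable}
Suppose that $n \geq 10$, or that at least four of $p_1, \ldots, p_{n-1}$ are even. There is a chiral polytope of type $\{p_1, \ldots, p_{n-1}\}$ with a finite solvable automorphism group if and only if
\begin{enumerate}
\item every $p_i$ is at least $3$,
\item $\gcd(p_i, p_{i+1}) > 1$ whenever $p_i$ and $p_{i+1}$ are both odd, and
\item no three consecutive entries are odd.
\end{enumerate}
When these conditions hold, there are infinitely many such polytopes.
\end{theorem}

Cunningham \cite{nonflat} proved that a chiral polytope of rank $n \geq 8$ has at least $48(n-2)(n-2)!$ flags. For solvable groups we obtain a bound that grows faster, and which shows that the exponent in Theorem~\ref{thm:two} is best possible up to a constant factor.

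\begin{theorem}
\label{thm:lower}
Let $G$ be the automorphism group of a finite chiral polytope of rank $n \geq 4$. If $G$ is a $2$-group then $|G| \geq 2^{(n-2)(n-3)/2}$, and if $G$ is solvable then $|G| \geq 2^{2(n-2)(n-3)/13}$.
\end{theorem}

Our starting point is the method of \cite{tight}. There the elements $(\rho_{i-1}\rho_i)^2$ with $p_i$ even generate an abelian normal subgroup, and the intersection condition is lifted from the degenerate quotient. In the decisive cases, such an element is inverted by every generating reflection, and so is central among the rotations. We use both features. In Section~\ref{sec:two} we find an involution that commutes with all rotations but with no reflection, and we factor it out. In Sections~\ref{sec:regular} and~\ref{sec:chiral} we replace the cyclic group $\langle (\rho_{i-1}\rho_i)^2 \rangle$ by a larger abelian group, whose characters can distinguish the two orientations.

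\section{Background}

We follow \cite{arp} for regular polytopes and \cite{chiral} for chiral ones. All polytopes below are finite unless they are called tessellations.

\subsection{Regularity}

An \emph{sggi} of rank $n$ is a group $\G$ generated by involutions $\rho_0, \ldots, \rho_{n-1}$ such that $\rho_i$ and $\rho_j$ commute whenever $|i-j| \geq 2$. Its \emph{type} is $\{p_1, \ldots, p_{n-1}\}$, where $p_i$ is the order of $\s_i = \rho_{i-1}\rho_i$. We write $\G_I = \langle \rho_i \mid i \in I \rangle$, and we call $\G$ a \emph{string C-group} if $\G_I \cap \G_J = \G_{I \cap J}$ for all $I$ and $J$. String C-groups are precisely the automorphism groups $\G(\calP)$ of regular polytopes $\calP$. The stabilisers of the base vertex and the base facet are
\[ \Gv = \langle \rho_1, \ldots, \rho_{n-1} \rangle \quad \text{and} \quad \Gf = \langle \rho_0, \ldots, \rho_{n-2} \rangle. \]
Vertices and facets correspond to right cosets of these subgroups, and are incident when the cosets meet. We call two facets \emph{disjoint} if they have no common vertex. If the \emph{rotation subgroup} $\G^+ = \langle \s_1, \ldots, \s_{n-1} \rangle$ has index $2$, then $\calP$ is \emph{orientably-regular}.

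A \emph{cover} $\G \to \Lambda$ of sggis is a homomorphism that matches up the distinguished generators. The following is the quotient criterion \cite[Theorem 2E17]{arp}.

\begin{proposition}
\label{prop:quotient}
If $\Lambda$ is a string C-group, and the cover $\G \to \Lambda$ is one-to-one on $\Gv$, then $\G$ is a string C-group.
\end{proposition}

We also need a general form of an argument used in \cite[Section 4]{tight}. For a normal subgroup $N$ of $\G$, write $N_I = N \cap \G_I$.

\begin{lemma}
\label{lem:kernel}
Let $\G \to \Lambda$ be a cover with kernel $N$, where $\Lambda$ is a string C-group. If $N_I \cap N_J = N_{I \cap J}$ for all $I$ and $J$, then $\G$ is a string C-group.
\end{lemma}

\begin{proof}
If $g \in \G_I \cap \G_J$, then the image of $g$ lies in $\Lambda_{I \cap J}$, so $gh \in N$ for some $h \in \G_{I \cap J}$. Then $gh \in N_I \cap N_J = N_{I \cap J}$, and hence $g \in \G_{I \cap J}$.
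\end{proof}

\subsection{Chirality}

The automorphism group of a chiral $n$-polytope of type $\{p_1, \ldots, p_{n-1}\}$ is generated by elements $\s_1, \ldots, \s_{n-1}$ of orders $p_1, \ldots, p_{n-1}$, which satisfy
\begin{equation}
\label{eq:rot}
(\s_i \s_{i+1} \cdots \s_j)^2 = 1 \quad \text{for } i < j.
\end{equation}
Each section of the polytope is chiral or orientably-regular, and its rotation group is a subgroup of this group. The $(n-2)$-faces and the co-faces at edges are always regular \cite{chiral}. In the other direction, Theorem 1 and the dual of Lemma 10 in \cite{chiral} give the following.

\begin{proposition}
\label{prop:sw}
Let $G = \langle \s_1, \ldots, \s_{n-1} \rangle$ satisfy \eqref{eq:rot}, where $n \geq 4$ and each $\s_i$ has order $p_i \geq 2$. Suppose that $\s_2, \ldots, \s_{n-1}$ are the standard generators of the rotation group of an orientably-regular polytope, and that
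\[ \langle \s_1, \ldots, \s_i \rangle \cap \langle \s_2, \ldots, \s_{n-1} \rangle = \langle \s_2, \ldots, \s_i \rangle \quad \text{for } 1 \leq i \leq n-2. \]
Then $G$ is the automorphism group of a chiral polytope of type $\{p_1, \ldots, p_{n-1}\}$, unless $G$ has an automorphism that takes $\s_1 \mapsto \s_1^{-1}$ and $\s_2 \mapsto \s_1^2 \s_2$ and fixes the other $\s_i$.
\end{proposition}

All of our chiral polytopes will come from the next observation.

\begin{proposition}
\label{prop:chiral}
Let $\G$ be the group of an orientably-regular polytope of rank $n \geq 4$, and let $M$ be a normal subgroup of $\G^+$ that is not normal in $\G$. Suppose that either
\begin{enumerate}
\item $M \cap \Gv\Gf = \{1\}$, or
\item $M$ lies in the kernel of a cover $\G \to \Lambda$ that is one-to-one on $\Gv$, where $\Lambda$ is a string C-group of the same type as $\G$.
\end{enumerate}
Then $\G^+/M$ is the automorphism group of a chiral polytope of the same type as $\G$.
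\end{proposition}

\begin{proof}
In both cases $M \cap \Gv$ is trivial, and each $\s_i$ keeps its order modulo $M$. Let $i \leq n-2$ and $I = \{1, \ldots, i\}$, and suppose that $b^{-1}a \in M$, where $a \in \langle \s_1, \ldots, \s_i \rangle$ and $b \in \langle \s_2, \ldots, \s_{n-1} \rangle$. In case (a) we have $a = b$, and so $b \in \G_I$. In case (b) the image of $b$ lies in $\Lambda_I$, and again $b \in \G_I$, because the cover is one-to-one on $\Gv$. Since $b \in \G^+$, it follows that $b \in \langle \s_2, \ldots, \s_i \rangle$.

Hence Proposition~\ref{prop:sw} applies to $\G^+/M$. The automorphism described there would be induced by conjugation by $\rho_0$, which is impossible since $\rho_0$ does not normalise $M$.
\end{proof}

\subsection{Flat polytopes}

A polytope is \emph{flat} if each of its facets contains all of its vertices. We need two consequences of \cite[Lemma 4E3]{arp}. First, a regular polytope with a flat section of rank at least $2$ is itself flat. Second, in a polytope of type $\{p_1, \ldots, p_{n-1}\}$ with $p_i = 2$, every $(i-1)$-face is incident with every $i$-face. We also use \cite[Theorem 3.1]{nonflat}:

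\begin{theorem}
\label{thm:nonflat}
If a finite chiral polytope has regular facets and regular vertex-figures, then its facets are not flat.
\end{theorem}

We can now dispose of the necessary conditions in Theorems~\ref{thm:two} and~\ref{thm:solvable}.

\begin{proposition}
\label{prop:necessary}
The type of a chiral polytope with solvable automorphism group satisfies conditions \textup{(a)}, \textup{(b)} and \textup{(c)} of Theorem~\textup{\ref{thm:solvable}}.
\end{proposition}

\begin{proof}
Suppose that $p_i = 2$. By duality we may assume that $i \leq n-2$, so that the $i$-faces are regular. Every face of rank less than $i$ lies below every $i$-face, so a generating reflection of one $i$-face extends to an automorphism fixing all faces of rank $i$ or more. This takes a flag to an adjacent flag, which is a contradiction.

Next, consecutive generators $\s_i$ of odd order generate a subgroup whose abelianisation has odd order. In that abelianisation, \eqref{eq:rot} gives $\s_i \cdots \s_j = 1$ for $i < j$. If there are two generators of coprime orders, or three generators, then these relations make the abelianisation trivial. But a solvable group has no non-trivial perfect subgroup.
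\end{proof}

\section{Chiral polytopes with $2$-groups}
\label{sec:two}

Let $n \geq 4$, and let $R = \F_2[\eta]$, where $\eta^2 = 0$. We work in the algebra $A$ of upper triangular matrices over $R$ with rows and columns indexed by $0, \ldots, n$, and we write $E_{a,b}$ for the matrix units. This algebra is graded, with $E_{a,b}$ of degree $b-a$ and $\eta$ of degree $1$. Let $A_d$ be the span of the homogeneous elements of degree at least $d$. Then $1 + A_1$ is a finite $2$-group, and for $u \in A_d$ and $v \in A_1$ we have
\begin{equation}
\label{eq:comm}
[1+u, 1+v] \equiv 1 + uv + vu \pmod{A_{d+2}}.
\end{equation}

Define diagonal matrices $H_0 = \sum_{a \geq 2} E_{a,a}$ and $H_i = \sum_{a < i} E_{a,a}$ for $1 \leq i \leq n-1$. Let $\G(n)$ be the subgroup of $1+A_1$ generated by the elements
\[ \rho_i = 1 + E_{i,i+1} + \eta H_i \qquad (0 \leq i \leq n-1). \]
Each $\rho_i$ is an involution, because $H_i$ vanishes in positions $i$ and $i+1$. Also $H_j$ commutes with $E_{i,i+1}$ unless $i = j-1$ or $(i,j) = (1,0)$, and so $\G(n)$ is an sggi.

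Setting $\eta = 0$ gives a cover from $\G(n)$ onto the group $U$ of all upper unitriangular matrices over $\F_2$. Let us say that a position $(a,b)$ with $a < b$ \emph{belongs to} $I$ if $\{a, \ldots, b-1\} \subseteq I$. Then $U_I$ consists of the matrices in $U$ whose non-zero off-diagonal entries are in positions belonging to $I$. Hence $U$ is a string C-group, of type $\{4, \ldots, 4\}$. Summing the entries just above the diagonal shows that $U^+$ has index $2$.

\begin{proposition}
\label{prop:matrix}
The group $\G(n)$ is a string C-group of type $\{4, \ldots, 4\}$ and order $2^{n^2-n+1}$, and its rotation subgroup contains $z = 1 + E_{0,n}$.
\end{proposition}

\begin{proof}
Write $\G = \G(n)$. We have $\s_i^2 = 1+u$, where $u \in A_2$ is supported on the rows and columns $i-1$, $i$ and $i+1$. No non-zero element of $A_4$ is supported there, so $\s_i^4 = 1+u^2 = 1$. Thus $\G$ has type $\{4, \ldots, 4\}$.

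Let $N$ be the kernel of $\G \to U$. We claim that
\begin{equation}
\label{eq:NI}
N_I = \langle\, 1 + \eta E_{a,b} \mid b - a \geq 3 \text{ and } (a,b) \text{ belongs to } I \,\rangle.
\end{equation}
Consider the lower central series of $\G$, whose factors $\gamma_k/\gamma_{k+1}$ are elementary abelian. The first is generated by the $n$ elements $\rho_i$, and the second by the $n-1$ elements $[\rho_{i-1}, \rho_i] = \s_i^2$. Now $\s_i^2$ commutes with every generator except possibly $\rho_{i-2}$ and $\rho_{i+1}$, and the Jacobi identity gives $[\rho_{i-1}, \rho_i, \rho_{i-2}] \equiv [\rho_{i-2}, \rho_{i-1}, \rho_i]$ modulo $\gamma_4$. So the third factor is generated by $n-2$ elements, and $|\G : \gamma_4(\G)| \leq 2^{3n-3}$.

On the other hand, the first three superdiagonals show that $|U : \gamma_4(U)| \geq 2^{3n-3}$. Therefore $N \leq \gamma_4(\G) \leq 1 + A_4$. Since the non-zero off-diagonal entries of an element of $\G_I$ are in positions belonging to $I$, this shows that $N_I$ lies in the right-hand side of \eqref{eq:NI}.

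Conversely, for $b - a \geq 3$ let $w_{a,b}$ be the left-normed commutator $[\rho_a, \rho_{a+1}, \ldots, \rho_{b-1}]$. Its image in $U$ is $1 + E_{a,b}$. Also $w_{a,b} - 1$ lies in $A_{b-a}$ and is supported on the rows and columns $a, \ldots, b$. Hence
\begin{equation}
\label{eq:w}
w_{a,b} = 1 + E_{a,b} + \eta\,(\kappa_1 E_{a,b-1} + \kappa_2 E_{a+1,b} + \kappa_3 E_{a,b})
\end{equation}
for some $\kappa_1, \kappa_2, \kappa_3 \in \F_2$. Each matrix unit here commutes with $E_{a+1,a+2}$, while $H_{a+1}$ has entry $1$ in position $a$ and entry $0$ in position $b$. No non-zero element of $A_{b-a+2}$ is supported on these rows and columns, so \eqref{eq:comm} gives
\begin{equation}
\label{eq:eta}
[w_{a,b}, \rho_{a+1}] = 1 + \eta E_{a,b}.
\end{equation}
This proves \eqref{eq:NI}.

It follows from \eqref{eq:NI} and Lemma~\ref{lem:kernel} that $\G$ is a string C-group, of order
\[ |U||N| = 2^{n(n+1)/2} \cdot 2^{(n-1)(n-2)/2} = 2^{n^2-n+1}. \]
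Finally, since $n - 1 \geq 3$, equation \eqref{eq:w} expresses $z$ as the product of $w_{0,n}$ and some of the commutators \eqref{eq:eta}, with $(a,b)$ among $(0,n-1)$, $(1,n)$ and $(0,n)$. So $z \in \G^+$.
\end{proof}

\begin{lemma}
\label{lem:z}
In $\G = \G(n)$, the involution $z$ is central in $\G^+$ but not in $\G$, and $z \notin \Gv\Gf$.
\end{lemma}

\begin{proof}
Exactly one of the first and last diagonal entries of each $H_i$ is $1$. Hence conjugation by any $\rho_i$ interchanges $z$ and $1 + (1+\eta)E_{0,n}$, which proves the first claim. In the first row of an element of $\Gv$, and in the last column of an element of $\Gf$, only the diagonal entry is non-zero. So every element of $\Gv\Gf$ has $(0,n)$-entry $0$.
\end{proof}

By Proposition~\ref{prop:chiral}(a), the group $\G(n)^+/\langle z \rangle$ belongs to a chiral polytope of type $\{4, \ldots, 4\}$. To reach other types, we mix $\G(n)$ with the tight groups of \cite{smallest, tight}, which we realise inside products of dihedral groups.

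\begin{theorem}
\label{thm:types}
If $n \geq 4$ and every $p_i$ is divisible by $4$, then there is a chiral polytope of type $\{p_1, \ldots, p_{n-1}\}$ whose automorphism group is solvable of order $2^{n^2-n-1} \prod_i (p_i/4)$.
\end{theorem}

\begin{proof}
Let $D_i$ be the dihedral group of order $2p_i$, generated by involutions $a_i$ and $b_i$, and let $C_i = \langle (a_i b_i)^4 \rangle$. Define $\tilde\rho_k \in \G(n) \times D_1 \times \cdots \times D_{n-1}$ to have first component $\rho_k$, and to have $D_i$-component $a_i$ if $k = i-1$, $b_i$ if $k = i$, and $1$ otherwise. These elements generate a solvable sggi $\tilde\G$ of type $\{p_1, \ldots, p_{n-1}\}$, in which $(\tilde\rho_{i-1}\tilde\rho_i)^4$ generates $C_i$.

Restricting the matrices in $U$ to the rows and columns $i-1$, $i$ and $i+1$ gives a homomorphism $\G(n) \to D_i/C_i$. It sends the first component of any element of $\tilde\G$ to the coset of its $D_i$-component, and it kills $z$. Hence the kernel $N$ of $\tilde\G \to \G(n)$ is $C_1 \times \cdots \times C_{n-1}$, and $\tilde z = (z, 1, \ldots, 1)$ lies in $\tilde\G$.

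Now $N_I$ is the product of those $C_i$ for which $\{i-1, i\} \subseteq I$, so $\tilde\G$ is a string C-group by Lemma~\ref{lem:kernel}. By Lemma~\ref{lem:z}, we may apply Proposition~\ref{prop:chiral}(a) with $M = \langle \tilde z \rangle$, and the resulting group has order $|\G(n)||N|/4$.
\end{proof}

In particular, the orders $2^m$ and $2^m p$ in the problem of Schulte and Weiss all occur in rank $n$, provided that $m \geq n^2-n-1$. We can also increase the order without changing the type.

\begin{theorem}
\label{thm:orders}
If $n \geq 5$ and $m \geq n^2-n-1$, then there is a chiral $n$-polytope of type $\{4, \ldots, 4\}$ with exactly $2^m$ automorphisms.
\end{theorem}

\begin{proof}
Let $\Theta = \langle \theta_0, \theta_1, \theta_2 \rangle$ be the group of the torus map $\{4,4\}_{(2^k,0)}$, of order $2^{2k+3}$, and put $\theta_i = 1$ for $i \geq 3$. The elements $(\rho_i, \theta_i)$ generate a $2$-group $\tilde\G \leq \G(n) \times \Theta$, which is an sggi of type $\{4, \ldots, 4\}$. As in the previous proof, there is a homomorphism $\G(n) \to \langle \theta_1, \theta_2 \rangle$ taking $\rho_i$ to $\theta_i$ for all $i \geq 1$. So the cover $\tilde\G \to \G(n)$ is one-to-one on the vertex stabiliser.

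Since $n \geq 5$, each of the commutators used to express $z$ in Proposition~\ref{prop:matrix} involves $\rho_3$, and hence $(z,1) \in \tilde\G$. The kernel $N$ of the cover is arbitrarily large for large $k$. As $\tilde\G$ is a $2$-group, we can therefore choose $N' \leq N$, normal in $\tilde\G$, with $|\tilde\G : N'| = 2^{m+2}$. Then $\tilde\G/N'$ is a string C-group by Proposition~\ref{prop:quotient}, and Proposition~\ref{prop:chiral}(a) applies to the subgroup generated by the image of $(z,1)$.
\end{proof}

For $n = 4$, the same conclusion is contained in the result of \cite{cfh} quoted in the Introduction. Together with Proposition~\ref{prop:necessary} and Theorem~\ref{thm:types}, this proves Theorem~\ref{thm:two}.

\section{Regular polytopes with solvable groups}
\label{sec:regular}

We will say that $(p_1, \ldots, p_{n-1})$ is \emph{feasible} if it satisfies conditions (a), (b) and (c) of Theorem~\ref{thm:solvable}. If $k$ of its entries are even, then deleting them leaves $k+1$ \emph{runs}, each consisting of zero, one or two odd entries. We first realise each run by a polytope of rank $1$, $2$ or $3$, which we call a \emph{block}. In rank $1$ the block is a segment, which has one edge, and whose facets are its two vertices.

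\begin{lemma}
\label{lem:blocks}
Every run is the type of an orientably-regular polytope $\calB$ with solvable group, such that:
\begin{enumerate}
\item $\calB$ is not flat, and $\G(\calB)$ acts faithfully on the facets;
\item given any two facets, there is an edge such that neither facet contains both its ends;
\item $\calB$ has two disjoint facets, unless it is a triangle or a tetrahedron;
\item each facet misses at least two vertices, unless $\calB$ is a segment, a triangle or a tetrahedron.
\end{enumerate}
\end{lemma}

\begin{proof}
This is clear for segments, polygons and the tetrahedron. In the remaining case the run is $(p,q) \neq (3,3)$, with $p$ and $q$ odd and $d = \gcd(p,q) \geq 3$. Then $\{p,q\}$ is a tessellation of the hyperbolic plane. Let $W$ be its symmetry group.

The Fuchsian group $W^+$ maps onto $\Z_d$ by $\s_1 \mapsto 1$ and $\s_2 \mapsto -1$. The kernel $\Delta_1$ has genus $0$, with $d$ periods equal to $2$ and two further periods $p/d$ and $q/d$ (where a period $1$ is ignored). So $\Delta_1$ maps onto $\Z_2^{\,d-1}$ without killing any of its involutions. The kernel $\Delta_2$ has only the periods $p/d$ and $q/d$, each repeated $2^{d-1}$ times. Sending its elliptic generators in pairs to $\pm 1$ in the appropriate factor gives a homomorphism $\Delta_2 \to \Z_{p/d} \times \Z_{q/d}$ with torsion-free kernel.

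The core of this kernel in $W$ is a surface group $\Delta$, and $W/\Delta$ is finite and solvable. Since surface groups are residually finite $2$-groups, we can find a subgroup $N \leq \Delta$ of $2$-power index that is normal in $W$ and avoids any given finite set of non-trivial elements. Thus $W/N$ is solvable, and we may assume that the quotient map $\{p,q\}/N$ agrees with the tessellation on balls of any prescribed radius. When that radius is large, the quotient is a polyhedron with all the stated properties.
\end{proof}

Next we join two polytopes across an even entry $2s$, where $s \geq 2$. Let $\calK$ and $\calL$ be orientably-regular polytopes, and let
\[ \Lambda = \G(\calK) \times \G(\calL) = \langle \rho_0, \ldots, \rho_{j-1} \rangle \times \langle \rho_j, \ldots, \rho_{n-1} \rangle, \]
which is a string C-group. Let $X$ be the set of facets of $\calK$ and $Y$ the set of vertices of $\calL$, with base elements $x_0$ and $y_0$. Then $\Lambda$ acts on $X \times Y$, which we view as an array with rows $X$ and columns $Y$.

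Write $X_I = x_0 \Lambda_I$ and $Y_I = y_0 \Lambda_I$. The set $X_I$ depends only on the longest interval in $I$ that ends at $j-1$, and it grows with that interval. Hence $X_I \cap X_J = X_{I \cap J}$, and similarly for $Y$. The stabiliser of the base vertex gives the rectangle $\Xv \times Y$, where $\Xv$ is the set of facets at the base vertex of $\calK$. The stabiliser of the base facet gives $X \times \Yf$, where $\Yf$ is the vertex set of the base facet of $\calL$.

Now let $Q$ be a finite group, and let $\varphi \colon X \times Y \to Q$ be any function. Form the wreath product $Q^\Lambda \rtimes \Lambda$, where $f^\gamma(\lambda) = f(\gamma\lambda)$ for $f \in Q^\Lambda$. For $t \in X \times Y$, define $e_t \in Q^\Lambda$ by $e_t(\lambda) = \varphi(t\lambda)$, so that $e_t^{\,\gamma} = e_{t\gamma}$. With $e = e_{x_0,y_0}$, put
\[ \G(\varphi) = \langle\, \rho_0, \ldots, \rho_{j-1},\ e^{-1}\rho_j e, \ldots, e^{-1}\rho_{n-1}e \,\rangle. \]
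Since $e$ commutes with $\rho_i$ for $i \neq j-1, j$, this is an sggi that covers $\Lambda$. Conjugating one half of the generators in this way is a finite version of \emph{bending} \cite{jm}.

\begin{lemma}
\label{lem:generators}
If $N$ is the kernel of $\G(\varphi) \to \Lambda$, then $N_I$ is generated by the elements
\[ c_{x,y} = e_{x,y_0}^{-1}\, e_{x,y}\, e_{x_0,y}^{-1}\, e_{x_0,y_0} \qquad (x \in X_I,\ y \in Y_I). \]
\end{lemma}

\begin{proof}
Write $\Lambda_I = P_1 \times P_2$, with $P_1 \leq \G(\calK)$ and $P_2 \leq \G(\calL)$. For $\gamma_1 \in P_1$ and $\gamma_2 \in P_2$ we have
\[ [\gamma_1, \gamma_2^{\,e}] = (e^{\gamma_1})^{-1}\, e^{\gamma_1\gamma_2}\, (e^{\gamma_2})^{-1}\, e = c_{x_0\gamma_1,\, y_0\gamma_2}. \]
Also $\G(\varphi)_I = P_1 P_2^{\,e}\, [P_1, P_2^{\,e}]$, and only the identity element of $P_1 P_2^{\,e}$ lies in $N$. So $N_I = [P_1, P_2^{\,e}]$.
\end{proof}

The basic case is the function $\delta \colon X \times Y \to \Z_s$ that is $1$ at $(x_0,y_0)$ and $0$ elsewhere. Here the $e_t$ have disjoint supports, so we may identify $\sum m_t e_t$ with the $X \times Y$ matrix $m = (m_t)$ over $\Z_s$.

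\begin{proposition}
\label{prop:join}
The group $\G(\delta)$ is a string C-group in which $\s_j$ has order $2s$. Moreover, $N_I$ consists of all matrices supported on $X_I \times Y_I$ whose row and column sums are $0$.
\end{proposition}

\begin{proof}
The description of $N_I$ is immediate from Lemma~\ref{lem:generators}, and it shows that Lemma~\ref{lem:kernel} applies. The image of $\s_j$ in $\Lambda$ has order $2$, and $\s_j^2 = c_{x_0\rho_{j-1},\, y_0\rho_j}$ has order $s$.
\end{proof}

We denote the corresponding orientably-regular polytope by $\calK *_s \calL$. Its type consists of the type of $\calK$, then $2s$, and then the type of $\calL$. Its group is solvable if $\G(\calK)$ and $\G(\calL)$ are. Related constructions are the twisting operations in \cite[Chapter 8]{arp}, and Pellicer's extensions with a prescribed even last entry \cite{preassigned}.

\begin{lemma}
\label{lem:faithful}
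If $\G(\calK)$ acts faithfully on the facets of $\calK$, and $\calB$ is a block, then the group of $\calK *_s \calB$ acts faithfully on the facets of $\calK *_s \calB$.
\end{lemma}

\begin{proof}
Let $Z$ be a normal subgroup contained in $\Gf$. The matrices in $Z \cap N$ are supported on $X \times \Yf$, and they form a set invariant under $\G(\calB)$. Since $\G(\calB)$ is transitive on $Y \neq \Yf$, it follows that $Z \cap N$ is trivial.

By Lemma~\ref{lem:blocks}(a), $Z$ has trivial image in $\G(\calB)$. So each element of $Z$ has the form $\gamma_1 m$, where $\gamma_1 \in \G(\calK)$ and $m \in N \cap \Gf$. Put $u = e_{x_0\gamma_1, y_0} - e_{x_0,y_0} + m$. For every $\gamma_2 \in \G(\calB)$, the commutator $[\gamma_1 m, \gamma_2^{\,e}] = u^{\gamma_2} - u$ lies in $Z \cap N$. Hence $u$ is fixed by $\G(\calB)$, and since $u$ is supported on $X \times \Yf$, we get $u = 0$. Taking row sums gives $x_0\gamma_1 = x_0$, and then $m = 0$. Thus $Z$ is a normal subgroup of $\G(\calK)$ that fixes $x_0$, and so it is trivial.
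\end{proof}

Adding the blocks one at a time, we obtain the following.

\begin{theorem}
\label{thm:regular}
Every feasible sequence is the type of an orientably-regular polytope whose group is solvable and acts faithfully on the facets.
\end{theorem}

For two runs, we will need slightly more.

\begin{lemma}
\label{lem:disjoint}
If the sequence has exactly one even entry, then the polytope in Theorem~\textup{\ref{thm:regular}} can be chosen to have two disjoint facets.
\end{lemma}

\begin{proof}
Consider $\calB_1 *_s \calB_2$, where $\calB_1$ and $\calB_2$ are the blocks. Let $F$ be its base facet, and let $m \in N$. If $F$ and $Fm$ share a vertex, then $gmg^{-1} = ab$ for some $g, a \in \Gf$ and $b \in \Gv$. By the intersection condition in $\Lambda$, we can adjust $a$ and $b$ by an element of $\Gf \cap \Gv$ so that both lie in $N$. Then $gmg^{-1}$ is supported on $(X \times \Yf) \cup (\Xv \times Y)$. Since $g$ preserves $\Yf$, the rows in which $m$ has a non-zero entry outside the columns $\Yf$ are facets of $\calB_1$ with a common vertex.

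It therefore suffices to find an $m$ for which these rows have no common vertex. The columns outside $\Yf$ can be prescribed freely, as long as each has sum $0$. If $\calB_1$ has two disjoint facets, we use a column with $1$ and $-1$ in those rows. If $\calB_1$ is a tetrahedron, we use the column $(1,-1,1,-1)$. If $\calB_1$ is a triangle, we use the column $(1,1,-2)$ when $s \geq 3$, or the two columns $(1,-1,0)$ and $(0,1,-1)$ when $|Y \setminus \Yf| \geq 2$.

By Lemma~\ref{lem:blocks}, this leaves only the types $\{3,4\}$, $\{3,4,3\}$ and $\{3,4,3,3\}$. For these we take instead the octahedron, the $24$-cell, and the quotient of the Euclidean tessellation $\{3,4,3,3\}$ by a large multiple of its translation lattice. Their groups are solvable, since the first two have orders $2^4 \cdot 3$ and $2^7 \cdot 3^2$, and the third is an extension of an abelian group by the second.
\end{proof}

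\section{Chiral polytopes with solvable groups}
\label{sec:chiral}

Disjoint facets of $\calK$ allow us to build abelian covers of $\calK *_s \calL$ without changing its vertex-figures. (For earlier uses of abelian covers in this subject, see \cite{cz, zhang}.) We will do this twice: first to obtain many disjoint facets, and then to break the mirror symmetry.

We keep the notation of Section~\ref{sec:regular}, and assume that $\calK$ has rank $j \geq 2$. A set $S \subseteq X \times Y$ with $|S| \geq 2$ will be called \emph{separated} if it has at most one point in each row, no point in the row $x_0$, and a point $t_1$ whose facet is disjoint from the facets of all its other points.

Given such a set, choose any of the infinitely many primes $\ell \equiv 1 \pmod s$, and an element $\zeta$ of order $s$ in $\F_\ell^*$. For $t \in X \times Y$, define an affine permutation $\alpha(t)$ of $\F_\ell$ by
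\[ \alpha(t) \colon \xi \mapsto \begin{cases}
\zeta\xi + 1 & \text{if } t = t_1, \\
\zeta\xi & \text{if } t \in S \setminus \{t_1\}, \\
\xi & \text{if } t \notin S.
\end{cases} \]
Let $\varphi = (\delta, \alpha)$, with values in $\Z_s \times \mathrm{AGL}(1,\ell)$. Forgetting $\alpha$ gives a cover from $\G = \G(\varphi)$ to $\G(\delta)$. Let $T$ be its kernel, and let $N$ be the kernel of $\G \to \Lambda$. Thus $N/T$ is the group of matrices in Proposition~\ref{prop:join}.

If $f \in N$ corresponds to the matrix $m$, then the affine component of $f(\lambda)$ has multiplier
\[ \chi_\lambda(m) = \prod_{t \in S\lambda^{-1}} \zeta^{m_t}, \]
as one checks on the elements $e_t$. In particular, the elements of $T$ take only translations as values, and we may regard $T$ as a subspace of $\F_\ell^{\,\Lambda}$. Conjugation by $f$ multiplies the $\lambda$-coordinate by $\chi_\lambda(m)$. More generally, if $g \in \G$ has image $\gamma \in \Lambda$, then for $u \in T$,
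\begin{equation}
\label{eq:support}
u^g(\lambda) = 0 \quad \text{if and only if} \quad u(\gamma\lambda) = 0.
\end{equation}

\begin{lemma}
\label{lem:affine}
With the notation above:
\begin{enumerate}
\item the elements of $T_I$ vanish at $\lambda$, unless $(X_I \times Y_I)\lambda$ contains both $t_1$ and another point of $S$;
\item $T \cap \Gv$ is trivial, and $\G$ is a string C-group of the same type as $\G(\delta)$;
\item for each $\lambda \in \G(\calL)$, some element of $T$ does not vanish at $\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $(X_I \times Y_I)\lambda$ does not contain two such points, then the values of $\alpha$ on it lie in one cyclic group of order $s$. By Lemma~\ref{lem:generators}, so does the affine component of $f(\lambda)$ for every $f \in N_I$. That group contains no non-trivial translation, which proves (a).

The facets in $\Xv\lambda$ have a common vertex, so (a) shows that $T \cap \Gv$ is trivial. Hence $\G$ is a string C-group by Proposition~\ref{prop:quotient}. The type is unchanged, because $\s_1 \in \G(\calK)$ and the other $\s_i$ lie in $\Gv$.

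Finally, let $\lambda \in \G(\calL)$. Since $S$ misses the row $x_0$, the affine component of $c_{x,y}(\lambda)$ is $\alpha(x, y_0\lambda)^{-1}\alpha(x, y\lambda)$. Each row has at most one point of $S$, so these components include $\alpha(t)$ or its inverse for every $t \in S$. They therefore generate a group of order divisible by $\ell$. As $|N:T|$ is coprime to $\ell$, this proves (c).
\end{proof}

\begin{proposition}
\label{prop:many}
Let $\calK$ be an orientably-regular polytope with at least three facets, two of which are disjoint. Let $\calB$ be a block, and let $k$ be a positive integer. Then $\calK *_s \calB$ is covered by an orientably-regular polytope $\calK'$ of the same type, such that the kernel $T$ of the cover is abelian, and every $T$-orbit of facets of $\calK'$ contains at least $k$ facets disjoint from the base facet.
\end{proposition}

\begin{proof}
By transitivity, $\calK$ has disjoint facets $x_1$ and $x_2$ that both differ from $x_0$. Let $y_1$ and $y_2$ be the ends of an edge of $\calB$. Then $S = \{(x_1,y_1), (x_2,y_2)\}$ is separated. Let $\calK'$ be the polytope whose group $\G$ is given by Lemma~\ref{lem:affine}, with $\calL = \calB$. We take $\ell \geq C^2 + k$, where $C = |\G(\delta)|$.

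Let $F$ be the base facet of $\calK'$, let $F' = Fg$ be any facet, and let $T_F$ and $T_{F'} = T_F^{\,g}$ be their stabilisers in $T$. Let $\gamma$ be the image of $g$ in $\Lambda$. By Lemma~\ref{lem:blocks}(b), there is some $\lambda \in \G(\calB)$ such that neither $\Yf\lambda$ nor $\Yf\gamma\lambda$ contains both $y_1$ and $y_2$. By Lemma~\ref{lem:affine}(a) and \eqref{eq:support}, the elements of $T_F$ and $T_{F'}$ all vanish at $\lambda$. Hence $|T : T_F T_{F'}| \geq \ell$, by Lemma~\ref{lem:affine}(c). In other words, the $T$-orbit of $F'$ splits into at least $\ell$ orbits of $T_F$.

The facets that share a vertex with $F$ are those of the form $Fba$, with $b \in \Gv$ and $a \in \Gf$. Since $|\Gv| \leq C$ and $|\Gf : T_F| \leq C$, they form at most $C^2$ orbits of $T_F$. So each $T$-orbit contains at least $\ell - C^2 \geq k$ facets disjoint from $F$.
\end{proof}

\begin{proposition}
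\label{prop:break}
Let $S \subseteq X \times Y$ be a separated set whose stabiliser in $\Lambda$ lies in $\Lambda^+$, and suppose that $|X| > 2|S|$ and $|Y| \geq 3$. If $\G(\calK)$ and $\G(\calL)$ are solvable, then there are infinitely many chiral polytopes with solvable groups and with the same type as $\calK *_s \calL$.
\end{proposition}

\begin{proof}
Suppose that $\chi_\lambda = \chi_\mu$ as characters of $N/T$, and let $d$ be the difference of the indicator functions of $S\lambda^{-1}$ and $S\mu^{-1}$. Then
\[ d(x,y) - d(x,y') - d(x',y) + d(x',y') \equiv 0 \pmod s \]
for all $x, x' \in X$ and $y, y' \in Y$. Since $|X| > 2|S|$, some row of $d$ is zero, and so every row is constant modulo $s$. Each row has at most two non-zero entries, and $|Y| \geq 3$, so this constant is $0$. Thus $S\lambda^{-1} = S\mu^{-1}$, and therefore $\lambda^{-1}\mu \in \Lambda^+$.

The group $N/T$ is abelian of exponent dividing $\ell - 1$, so $T$ is the direct sum of its eigenspaces. By the previous paragraph, each eigenspace is supported either on $\Lambda^+$ or on its complement. Hence $T = T^+ \oplus T^-$, where $T^+$ and $T^-$ consist of the elements of $T$ supported on these two sets. By \eqref{eq:support}, both summands are normal in $\G^+$, and $\rho_0$ interchanges them. They are non-trivial by Lemma~\ref{lem:affine}(c).

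Proposition~\ref{prop:chiral}(b) now applies with $M = T^+$. The group $\G^+/T^+$ is solvable, and its order is divisible by $\ell$, which can be arbitrarily large.
\end{proof}

We can now assemble these pieces.

\begin{proof}[Proof of Theorem~\textup{\ref{thm:solvable}}]
By Proposition~\ref{prop:necessary}, we need only realise a given feasible sequence. The ranks of its blocks are at most $3$ and add up to $n$, so under either hypothesis there are at least four blocks. If there are exactly four, then $n \geq 10$, and the first and last cannot both have rank $1$. Passing to the dual if necessary, we may therefore assume that the blocks after the third have total rank at least $2$. Let $2s'$ and $2s$ be the second and third even entries.

Use Lemma~\ref{lem:disjoint} to realise the part of the sequence before $2s'$ by a polytope $\calK_0$, and let $\calB$ be the third block. By Lemma~\ref{lem:faithful}, the group of $\calK_0 *_{s'} \calB$ acts faithfully on its set $\overline{X}$ of facets. Use the dual of Theorem~\ref{thm:regular} to realise the part after $2s$ by a polytope $\calL$ whose group is solvable and acts faithfully on its vertex set $Y$. Since $\calK_0$ and $\calL$ have rank at least $2$, faithfulness implies that $\calK_0$ has at least three facets and that $|Y| \geq 3$.

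Let $h = |\overline{X} \times Y|$, and let $\calK$ be the cover of $\calK_0 *_{s'} \calB$ given by Proposition~\ref{prop:many}, with $k > h(h+1)$. Its group is solvable. Let $X$ be its set of facets, and put $t_1 = (x_0,y_0)$. Number the fibres of $X \times Y \to \overline{X} \times Y$ from $1$ to $h$, starting with the fibre of $t_1$. We can then choose a set $S$ containing $t_1$, with exactly $i$ points in the $i$th fibre, such that its points lie in distinct rows and all its facets other than $x_0$ are disjoint from $x_0$. Note that $|X| \geq k > 2|S|$.

An element of $\Lambda = \G(\calK) \times \G(\calL)$ that preserves $S$ must preserve every fibre. By faithfulness it has trivial image in $\G(\calK_0 *_{s'} \calB) \times \G(\calL)$, and so it lies in $\Lambda^+$. Finally, replace $S$ by a translate under $\Lambda$ that misses the row $x_0$. This translate is separated, and Proposition~\ref{prop:break} completes the proof.
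\end{proof}

\section{Lower bounds and remaining cases}

To prove Theorem~\ref{thm:lower}, we show that a non-flat regular polytope with a solvable group has exponentially many vertices. We use the theorem of P\'alfy \cite{palfy} and Wolf \cite{wolf}, which implies that a solvable primitive permutation group of degree $d$ has order at most $d^{13/4}$.

\begin{lemma}
\label{lem:vertices}
Let $\calR$ be a non-flat regular polytope of rank $k \geq 1$, with $v$ vertices and group $\G$. If $\G$ is a $2$-group then $v \geq 2^k$, and if $\G$ is solvable then $v \geq 2^{4k/13}$.
\end{lemma}

\begin{proof}
For $0 \leq i \leq k$, let $G_i = \langle \rho_0, \ldots, \rho_{i-1} \rangle$. Then $v_i = |G_i : G_i \cap \Gv|$ is the number of vertices of an $i$-face. No face of positive rank is flat, so $1 = v_0 < v_1 < \cdots < v_k = v$. If $\G$ is a $2$-group, then each $v_i$ is a power of $2$, and the first claim follows.

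Now suppose that $\G$ is solvable, and take a maximal chain of subgroups $\Gv = M_0 < M_1 < \cdots < M_t = \G$. Let $P_a$ be the primitive group induced by $M_a$ on the cosets of $M_{a-1}$. We have
\[ v_i = \prod_{a=1}^{t} |G_i \cap M_a : G_i \cap M_{a-1}|, \]
and the $a$th factor is the length of the orbit of the trivial coset under the image of $G_i \cap M_a$ in $P_a$. So each time $i$ increases by $1$, one of these images grows, and hence at least doubles in order. Thus $2^k \leq \prod_a |P_a| \leq v^{13/4}$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:lower}}]
Let $\calQ$ be a chiral section of least rank. Since the $(n-2)$-faces and the co-faces at edges are regular, $\calQ$ has rank at least $n-2$. Its facets and vertex-figures are regular, so by Theorem~\ref{thm:nonflat}, a facet $\calR$ of $\calQ$ is a non-flat regular polytope, of rank $r \geq n-3$. The rotation group of $\calR$ is a proper subgroup of $G$. Hence $|G| \geq |\G(\calR)|$, and $\G(\calR)$ is solvable or a $2$-group whenever $G$ is.

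Now $|\G(\calR)|$ is the product of the numbers of vertices of $\calR$ and its successive vertex-figures. These polytopes are non-flat, and their ranks add up to $r(r+1)/2 \geq (n-2)(n-3)/2$. Both bounds follow from Lemma~\ref{lem:vertices}.
\end{proof}

Some questions remain. For $2$-groups, the least exponent $m$ that occurs in rank $n$ lies between $(n-2)(n-3)/2$ and $n^2-n-1$, and we do not know its leading coefficient. Our results settle which ranks, types and large orders occur for chiral polytopes with $2$-groups, but they do not list the groups themselves, as the full problem of Schulte and Weiss would require.

For solvable groups, Theorem~\ref{thm:solvable} leaves out the types of rank at most $9$ with at most three even entries. Some restriction is needed there, since $\{3,4\}$ is feasible and is not the type of any chiral polyhedron. We have not determined which of the other feasible types in this range occur.

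\begin{thebibliography}{99}

\bibitem{smallest} M. Conder, \emph{The smallest regular polytopes of given rank}, Adv. Math. \textbf{236} (2013).

\bibitem{tight} M. Conder and G. Cunningham, \emph{Tight orientably-regular polytopes}, Ars Math. Contemp. \textbf{8} (2015).

\bibitem{cfh} M. Conder, Y.-Q. Feng and D.-D. Hou, \emph{Two infinite families of chiral polytopes of type $\{4,4,4\}$ with solvable automorphism groups}, J. Algebra \textbf{569} (2021); arXiv:1912.03398.

\bibitem{cho} M. Conder, I. Hubard and E. O'Reilly-Regueiro, \emph{Construction of chiral polytopes of large rank with alternating or symmetric automorphism group}, Adv. Math. (2024).

\bibitem{chp} M. Conder, I. Hubard and T. Pisanski, \emph{Constructions for chiral polytopes}, J. London Math. Soc. \textbf{77} (2008).

\bibitem{cz} M. Conder and W.-J. Zhang, \emph{Abelian covers of chiral polytopes}, J. Algebra \textbf{478} (2017).

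\bibitem{nonflat} G. Cunningham, \emph{Non-flat regular polytopes and restrictions on chiral polytopes}, Electron. J. Combin. \textbf{24} (2017), P3.59.

\bibitem{cfhs} G. Cunningham, Y.-Q. Feng, D.-D. Hou and E. Schulte, \emph{Symmetric polytopes whose automorphism groups are $2$-groups}, arXiv:2512.15511.

\bibitem{hzg} D.-D. Hou, T.-T. Zheng and R.-R. Guo, \emph{Four infinite families of chiral $3$-polytopes of type $\{4,8\}$ with solvable automorphism groups}, arXiv:2307.12999.

\bibitem{jm} D. Johnson and J. Millson, \emph{Deformation spaces associated to compact hyperbolic manifolds}, in Discrete Groups in Geometry and Analysis, Birkh\"auser, 1987.

\bibitem{kong} T.-T. Kong, Y.-Q. Feng, D.-D. Hou, D. Leemans and H.-P. Qu, \emph{Chiral polytopes of order $2p^m$}, arXiv:2508.20654.

\bibitem{arp} P. McMullen and E. Schulte, \emph{Abstract Regular Polytopes}, Cambridge University Press, 2002.

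\bibitem{palfy} P. P. P\'alfy, \emph{A polynomial bound for the orders of primitive solvable groups}, J. Algebra \textbf{77} (1982).

\bibitem{preassigned} D. Pellicer, \emph{Extensions of regular polytopes with preassigned Schl\"afli symbol}, J. Combin. Theory Ser. A \textbf{116} (2009).

\bibitem{pellicer} D. Pellicer, \emph{A construction of higher rank chiral polytopes}, Discrete Math. \textbf{310} (2010).

\bibitem{chiral} E. Schulte and A. I. Weiss, \emph{Chiral polytopes}, in Applied Geometry and Discrete Mathematics, DIMACS Series \textbf{4}, Amer. Math. Soc., 1991.

\bibitem{problems} E. Schulte and A. I. Weiss, \emph{Problems on polytopes, their groups, and realizations}, Period. Math. Hungar. \textbf{53} (2006), 231--255.

\bibitem{wolf} T. R. Wolf, \emph{Solvable and nilpotent subgroups of $GL(n,q^m)$}, Canad. J. Math. \textbf{34} (1982).

\bibitem{zhang} W.-J. Zhang, \emph{More on chiral polytopes of type $\{4,4,\ldots,4\}$ with solvable automorphism groups}, J. Group Theory (2023), doi:10.1515/jgth-2022-0124.

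\end{thebibliography}

\end{document}
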